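# MOMENT MAPS, THE AFFINE CONE, AND THE ATIYAH BUNDLE

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Consider a connected compact complex manifold $X$ polarized by a positive line bundle $L$, with $\mathrm{Aut}(X,L)/\mathbf C^\times$ discrete. By a theorem of Donaldson [D], a metric of constant scalar curvature in $c_1(L)$ gives rise to balanced bases of $H^0(L^k)$ for all large $k$. These bases are the zeros of a moment map $\mu_D$, and the hard step in finding them is to bound $d\mu_D$ from below. Donaldson's bound was of order $k^{-4}$. Phong and Sturm [PS2] improved it to $k^{-2}$, and Fine [F2] showed that this order is optimal.

Phong and Sturm work in projective space. They split the vector field $X_\xi$ of a matrix $\xi\in su(N+1)$ into parts tangent and normal to $X$, and prove two estimates, each costing one power of $k$:

$$|\xi|^2\le Ck\,\|X_\xi\|^2,\qquad \|\pi_TX_\xi\|^2\le Ck\,\|\pi_{\mathcal N}X_\xi\|^2 .$$

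The first requires a Poincaré inequality for a varying metric, and the absorption of a mean value term. The second requires the Gauss equation, a curvature bound, and a $\bar\partial$ estimate on $TX$. As $X$ may have holomorphic vector fields which do not lift to $L$, it also requires a characterization of those which do, and a compactness argument on a space of gradient fields. The extensions by Mabuchi [M] and Seyyedali [S1], [S2] follow the same scheme. Ioos and Polterovich [I], [IP] reach bounds of this kind through the spectral gap of the Berezin transform, at the price of the asymptotic expansion of the Bergman kernel.

The purpose of this note is to give a short proof of the Phong–Sturm theorem by working on the affine cone over $X$. The tangent bundle of the cone is the Atiyah bundle of $L$. This bundle does not depend on $k$, and its holomorphic sections form exactly the Lie algebra of $\mathrm{Aut}(X,L)$. The ordinary $\bar\partial$ estimate on it therefore does the work of both estimates above. The Poincaré inequality, the mean value term and the separate treatment of holomorphic vector fields all drop out, and Cauchy's inequality takes the place of the curvature computation. The result is also somewhat stronger: we need no bounds on derivatives of the induced metric, and the smallness of $\mu_D$ is replaced by a lower bound for the Gram matrix of the basis.

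The plan of controlling $\bar\partial$ of a tangential part by the normal part is taken from [PS2], and our splitting is a pointwise counterpart of Donaldson's projection away from the complexified gauge orbit. The formula in Theorem 1 is also known (see [PS1], [PS2], [F1]), and we reprove it. Our contribution is the passage to the cone and the resulting proof of Theorem 2.

We describe the Atiyah bundle in §2, compute Donaldson's metric in §3 (Theorem 1), and prove the estimate in §4 (Theorem 2).

## §2. The Atiyah bundle

Let $n=\dim X$. Fix a Kähler form $\omega_0\in c_1(L)$ and a metric $h_0$ on $L$ with curvature $\omega_0$. For a Kähler form $\omega=\frac{\sqrt{-1}}{2\pi}g_{i\bar j}\,dx^i\wedge d\bar x^j$ we put $|v|^2_\omega=g_{i\bar j}v^i\overline{v^j}$. Hermitian products are linear in the first variable.

Let $Y$ be the complement of the zero section in $L^{-1}$. The Atiyah bundle [A] is the holomorphic vector bundle $\mathrm{At}=T^{1,0}Y/\mathbf C^\times$ over $X$. Its sections are the $\mathbf C^\times$-invariant $(1,0)$ vector fields on $Y$. In local coordinates $x$ on $X$, with a linear fibre coordinate $\zeta$, they have the form

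$$W=a(x)\,\zeta\partial_\zeta+v^i(x)\,\partial_i ,$$

where $v=v^i\partial_i$ is the projection of $W$ to $X$. Since $X$ is compact, every holomorphic section integrates to a one-parameter group of automorphisms of $(X,L)$. Thus $H^0(\mathrm{At})$ is the Lie algebra of $\mathrm{Aut}(X,L)$, and it reduces to $\mathbf C\cdot\zeta\partial_\zeta$ when $\mathrm{Aut}(X,L)/\mathbf C^\times$ is discrete.

Let $\rho:Y\to\mathbf R$ be the logarithm of the squared $h_0^{-1}$-norm. We give $\mathrm{At}$ the fixed metric

$$|W|_0^2=|W\rho|^2+|v|^2_{\omega_0}.$$

We shall use two textbook estimates, in which $C_0$ depends only on $(X,L,h_0)$. First, every smooth section $W$ of $\mathrm{At}$ satisfies

$$\int_X|W-W_0|_0^2\,\omega_0^n\le C_0\int_X|\bar\partial W|_0^2\,\omega_0^n, \tag{2.1}$$

where $W_0$ is its $L^2$ projection to $H^0(\mathrm{At})$. This holds for any hermitian holomorphic bundle on $X$, because $\bar\partial^*\bar\partial$ has discrete spectrum. Second, every smooth function $\phi$ on $X$ satisfies

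$$\sup|d\phi|_{\omega_0}\le C_0\sup|\Delta_{\omega_0}\phi|. \tag{2.2}$$

This follows by differentiating Green's formula, since the gradient of the Green function is $O(\mathrm{dist}^{1-2n})$ ([Au], Theorem 4.13).

Now let $L^k$ be very ample, and let $\underline s=(s_0,\dots,s_N)$ be a basis of $H^0(L^k)$. It defines an embedding $\iota:X\to\mathbf P^N$, and we set $\omega=\iota^*\omega_{FS}\in kc_1(L)$ and $dV=\omega^n/n!$. Sections of $\mathbf C^{N+1}\otimes L^k$ are the same as maps $u:Y\to\mathbf C^{N+1}$ which are homogeneous of degree $k$. One such map is $\underline s$ itself, whose image is the affine cone over $\iota(X)$ minus its vertex. We write

$$|u|_{FS}=|u|/|\underline s|,\qquad \|u\|^2=\int_X|u|_{FS}^2\,dV .$$

Locally $\underline s=\zeta^kz(x)$ with $z$ holomorphic, $g_{i\bar j}=\partial_i\partial_{\bar j}\log|z|^2$, and the derivative of $\underline s$ along $W$ is

$$W\underline s=\zeta^k\,(ka\,z+v^i\partial_iz).$$

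Thus $W\mapsto W\underline s$ is a holomorphic isomorphism of $\mathrm{At}$ onto the subbundle $T\subset\mathbf C^{N+1}\otimes L^k$ spanned by $z,\partial_1z,\dots,\partial_nz$, the tangent bundle of the cone. For any square matrix $A$ of size $N+1$, we define smooth sections $W_A$ and $\nu_A$ by

$$A\underline s=W_A\,\underline s+\nu_A,\qquad \nu_A\perp T\ \text{ at each point}. \tag{2.3}$$

To compute at a point $p\in X$, we make a unitary change of basis so that $\iota(p)=[1:0:\dots:0]$, and choose $\zeta$ with $\zeta^k=s_0$ near $p$. Then

$$z=(1,w),\quad w(p)=0,\qquad\text{and at } p:\quad |z|=1,\quad \partial_iz\perp z,\quad\langle\partial_iz,\partial_jz\rangle=g_{i\bar j}. \tag{2.4}$$

In this normalization $W\log|\underline s|^2=ka$ at $p$. Hence, at every point of $X$,

$$|W\underline s|_{FS}^2=\big|W\log|\underline s|^2\big|^2+|v|_\omega^2 . \tag{2.5}$$

## §3. Donaldson's Kähler structure and the affine cone

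In this section $\mathrm{Aut}(X,L)/\mathbf C^\times$ is discrete. Let $\mathcal Z$ be the space of bases of $H^0(L^k)$ modulo $\mathrm{Aut}(X,L^k)$. It is a single orbit of $SL(N+1)$, whose infinitesimal action we denote by $\sigma$. The Gram matrix of a basis is

$$M=\int_X\frac{zz^*}{|z|^2}\,dV,$$

and $\mu_D$ is the trace-free part of $\sqrt{-1}\,M$. Matrices carry the Hilbert–Schmidt product.

Donaldson [D] constructs a Kähler form $\Omega_D$ on $\mathcal Z$ for which $\mu_D$ is the moment map:

$$d\langle\mu_D,\xi\rangle=\Omega_D(\,\cdot\,,\sigma(\xi)),\qquad \xi\in su(N+1). \tag{3.1}$$

This is the only property of $\Omega_D$ that we use. The associated metric is $g_D=\Omega_D(\cdot,J\cdot)$. Other conventions change it by a constant factor independent of $k$.

**Theorem 1.** *For every $A\in sl(N+1)$ we have $|\sigma(A)|^2=2\|\nu_A\|^2$.*

*Proof.* Put $f_A=\langle Az,z\rangle/|z|^2$. Suppose first that $A$ is hermitian, so that $f_A$ is real and $\langle\mu_D,\sqrt{-1}A\rangle=\int f_A\,dV$. Let $B\in sl(N+1)$. Along the path $e^{tB}\underline s$, the derivative of $\log|z|^2$ at $t=0$ is $2\,\mathrm{Re}f_B$. Therefore

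$$\frac{d}{dt}f_A=2\,\mathrm{Re}\Big(\frac{\langle Bz,Az\rangle}{|z|^2}-f_Bf_A\Big),\qquad \frac{d}{dt}dV=2\,\mathrm{Re}\big(g^{i\bar j}\partial_i\partial_{\bar j}f_B\big)\,dV .$$

By (3.1) and an integration by parts,

$$g_D(\sigma(B),\sigma(A))=2\,\mathrm{Re}\int_X\Big(\frac{\langle Bz,Az\rangle}{|z|^2}-f_B\overline{f_A}-\langle\bar\partial f_B,\bar\partial f_A\rangle_\omega\Big)\,dV. \tag{3.2}$$

At a point normalized as in (2.4), with $g_{i\bar j}=\delta_{ij}$, the vectors $z,\partial_1z,\dots,\partial_nz$ form an orthonormal basis of $T$. The components of $Bz$ along them are $f_B,\partial_{\bar1}f_B,\dots,\partial_{\bar n}f_B$, and likewise for $Az$. So the integrand in (3.2) is $\langle\nu_B,\nu_A\rangle_{FS}$, and

$$g_D(\sigma(B),\sigma(A))=2\,\mathrm{Re}\int_X\langle\nu_B,\nu_A\rangle_{FS}\,dV .$$

Both sides are real bilinear, and unchanged when $A$ and $B$ are both multiplied by $\sqrt{-1}$. Hence the identity holds for all $A\in sl(N+1)$, and we may take $B=A$. $\square$

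Although we shall not need it, this also recovers the identification in [PS2] of $\Omega_D$ with the curvature of a Deligne pairing. Let $\mathcal X\to\mathcal Z$ be the family of embedded copies of $X$, with its map $\pi:\mathcal X\to\mathbf P^N$. By [De], Proposition 8.5, the pairing $\mathcal M$ of $n+1$ copies of $\pi^*O(1)$ has curvature $\Omega_{\mathcal M}=\int_{\mathcal X/\mathcal Z}\pi^*\omega_{FS}^{n+1}$. Restrict to the curve $\tau\mapsto e^{\tau A}\underline s$. At $\tau=0$, the Gram determinant of $\partial_\tau\pi,\partial_1\pi,\dots,\partial_n\pi$ is $|\nu_A|_{FS}^2\det(g_{i\bar j})$, so there

$$\Omega_{\mathcal M}=(n+1)!\,\|\nu_A\|^2\,\tfrac{\sqrt{-1}}{2\pi}\,d\tau\wedge d\bar\tau .$$

These curves pass through $\underline s$ in every direction. By Theorem 1, $\Omega_{\mathcal M}=\frac{(n+1)!}{2\pi}\,\Omega_D$ in our normalization. The equivariant moment maps, being unique, are related by the same factor.

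## §4. The lower bound for the derivative of the moment map

A basis $\underline s$ has *$R$-bounded geometry* in the sense of [D] if $\omega>R^{-1}k\omega_0$ and $\|\omega-k\omega_0\|_{C^r(k\omega_0)}<R$, where $r\ge4$ is fixed. Write $M=d_kI+E$ with $E$ trace-free. Let $\Lambda_{\underline s}^{-1}$ be the lowest eigenvalue of $\sigma^*\sigma$ on $su(N+1)$, that is, the minimum of $|\sigma(\xi)|^2$ over $|\xi|=1$. The statement we are after is Theorem 2 of [PS2]:

**Theorem** (Phong–Sturm). *Let $\mathrm{Aut}(X,L)/\mathbf C^\times$ be discrete and let $R>1$. There exist $C>0$ and $0<\epsilon<1/10$, independent of $k$, such that $\Lambda_{\underline s}\le C^2k^2$ for every basis $\underline s$ of $H^0(L^k)$ with $R$-bounded geometry and $\|E\|_{op}<\epsilon$.*

We prove the following more precise result.

**Theorem 2.** *For each $R>1$ there is a constant $C=C(X,L,h_0,R)$ with the following property. Let $L^k$ be very ample, and let $\underline s$ be a basis of $H^0(L^k)$ such that*

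$$R^{-1}k\omega_0\le\omega\le Rk\omega_0. \tag{4.1}$$

*Then for every matrix $A$ there is $W_0\in H^0(\mathrm{At})$ with*

$$\|A\underline s-W_0\underline s\|\le Ck\,\|\nu_A\|. \tag{4.2}$$

*If moreover $\mathrm{Aut}(X,L)/\mathbf C^\times$ is discrete and $M\ge mI$ with $m>0$, then $\Lambda_{\underline s}\le C^2k^2/m$.*

This contains the Phong–Sturm theorem. Indeed, $R$-bounded geometry implies (4.1) with a larger $R$. The numbers $d_k=k^nc_1(L)^n/\big(n!\,(N+1)\big)$ are positive and tend to $1$ by Riemann–Roch, so $d=\inf d_k$ lies in $(0,1]$. We may then take $\epsilon=d/20$ and $m=d/2$.

*Proof of Theorem 2.* Below, $C$ and $c$ denote positive constants depending only on $(X,L,h_0,R)$, and the form part of a bundle-valued $1$-form is always measured with $\omega_0$. The theorem rests on two pointwise inequalities, valid for all $W\in\mathrm{At}$ and all $A$:

$$c\,k^{1/2}\,|W|_0\ \le\ |W\underline s|_{FS}\ \le\ Ck\,|W|_0, \tag{4.3}$$

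$$|\bar\partial\nu_A|_{FS}\ \le\ Ck^{1/2}\,|\nu_A|_{FS}. \tag{4.4}$$

Grant these for the moment. By (4.1), $dV$ is uniformly comparable to $k^n\omega_0^n$. Hence (2.1) holds, with a new constant, for the norm $\|W\|_0^2=\int|W|_0^2\,dV$. Apply it to $W=W_A$. Since $A\underline s$ is holomorphic, (2.3) gives

$$(\bar\partial W_A)\,\underline s=-\bar\partial\nu_A. \tag{4.5}$$

Using in turn the upper bound in (4.3), then (2.1), then the lower bound in (4.3) together with (4.5), and finally (4.4), we obtain

$$\|(W_A-W_0)\underline s\|\le Ck\,\|W_A-W_0\|_0\le Ck\,\|\bar\partial W_A\|_0\le Ck^{1/2}\,\|\bar\partial\nu_A\|\le Ck\,\|\nu_A\| .$$

As $A\underline s-W_0\underline s=(W_A-W_0)\underline s+\nu_A$, this is (4.2).

In the discrete case $W_0$ is a multiple of $\zeta\partial_\zeta$, so $W_0\underline s=\lambda\underline s$ for some $\lambda\in\mathbf C$. Take $A=\xi\in su(N+1)$, which is orthogonal to $I$. By (4.2) and Theorem 1,

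$$m|\xi|^2\le m|\xi-\lambda I|^2\le \mathrm{tr}\big((\xi-\lambda I)M(\xi-\lambda I)^*\big)=\|\xi\underline s-\lambda\underline s\|^2\le C^2k^2|\sigma(\xi)|^2 .$$

This is the bound on $\Lambda_{\underline s}$.

*Proof of (4.3).* The function $\phi=\log|\underline s|^2-k\rho$ is $\mathbf C^\times$-invariant, hence a function on $X$, and $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi=\omega-k\omega_0$. By (4.1) and (2.2), $|d\phi|_{\omega_0}\le Ck$. Formula (2.5) reads

$$|W\underline s|_{FS}^2=|k\,W\rho+v\phi|^2+|v|^2_\omega ,$$

and the upper bound follows at once. The same formula gives

$$|v|_{\omega_0}\le Ck^{-1/2}|W\underline s|_{FS},\qquad |W\rho|\le k^{-1}|W\underline s|_{FS}+C|v|_{\omega_0},$$

which together give the lower bound.

*Proof of (4.4).* Fix $p\in X$. By compactness, we can take coordinates centred at $p$, on a ball whose radius is independent of $p$, in which $\omega_0$ is uniformly comparable to the Euclidean metric. Normalize $z=(1,w)$ as in (2.4).

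By (4.1), the embedding $\iota:(X,\omega_0)\to\mathbf P^N$ has Lipschitz constant at most $Ck^{1/2}$. The set $\{|w|<1\}$ is the Fubini–Study ball of radius $\pi/4$ about $\iota(p)$. Hence $w$ is holomorphic, with $|w|<1$, on a coordinate ball of radius $ck^{-1/2}$. Cauchy's inequality, applied to $\langle w,e\rangle$ for each unit vector $e\in\mathbf C^N$, gives a bound with no dependence on $N$:

$$|\partial_i\partial_jz(p)|\le Ck. \tag{4.6}$$

Write $\nu_A=\zeta^k\nu(x)$ and fix $j$. By (4.5), $\partial_{\bar j}\nu$ is tangent to the cone. So there are constants $b,u^1,\dots,u^n$ such that the local holomorphic section

$$t=b\,z+u^i\partial_iz$$

of $T$ equals $\partial_{\bar j}\nu$ at $p$. By (2.4) and (4.1),

$$|t(p)|^2=|b|^2+|u|_\omega^2\ge ck\sum_i|u^i|^2 .$$

Now apply $\partial_{\bar j}$ to the identity $\langle\nu,t\rangle\equiv0$. Using $\nu\perp\partial_jz$ and (4.6), we find at $p$

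$$|t|^2=\langle\partial_{\bar j}\nu,t\rangle=-\langle\nu,\partial_jt\rangle=-\langle\nu,u^i\partial_i\partial_jz\rangle\le Ck^{1/2}\,|\nu|\,|t| .$$

Thus $|\partial_{\bar j}\nu|\le Ck^{1/2}|\nu|$ at $p$, where $|z|=1$. This proves (4.4), and with it Theorem 2. $\square$

*Remark 1.* For an arbitrary automorphism group we have $W_0\underline s=B\underline s$, where $B$ lies in the image $\mathfrak g$ of the Lie algebra of $\mathrm{Aut}(X,L)$ in $gl(N+1)$. So (4.1) and $M\ge mI$ imply

$$m\,\mathrm{dist}(A,\mathfrak g)^2\le C^2k^2\|\nu_A\|^2$$

for every matrix $A$. Estimates of this type for torus-invariant bases appear in [M] and in [S2], Theorem 3.2.

*Remark 2.* The factor $k$ in (4.2) cannot be lowered. When $\mathrm{Aut}(X,L)/\mathbf C^\times$ is discrete, Fine [F2] proves that for the $L^2$-orthonormal bases of a fixed positively curved metric, $\Lambda_{\underline s}$ is asymptotic to a positive multiple of $k^2$.
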